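\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{proof}{\noindent {\bf Proof:}}{$\Box$ \vspace{2 ex}}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\F{{\mathbb F}}
\def\O{{\mathcal O}}
\def\X{{\mathcal X}}
\def\m{{\mathfrak m}}
\def\Fb{\overline{F}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\title{The proportion of plane curves of degree $d$ over $\Q_p$\\ that have a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhargava, Cremona and Fisher proved that the probability that a plane cubic over $\Q_p$ has a $\Q_p$-point is a rational function of $p$. We settle the corresponding question, for large $p$, in every degree: the probability for plane curves of degree $d$ is given by one rational function for all large $p$ if and only if $d\le5$. For $d=6$ and $d\ge8$ the obstruction is a cusp form of level one. For $d=7$ it is a cubic character modulo~$7$.
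\end{abstract}

\section{Introduction}

We call a ternary form {\it soluble} over a field if it has a nontrivial zero there. Let $K$ be a nonarchimedean local field whose residue field $\F_q$ has characteristic $p$. Write $\rho_d(K)$ for the probability that a ternary form of degree $d$, with independent Haar-random integral coefficients, is soluble over $K$, and put $\rho_d(p)=\rho_d(\Q_p)$. For $d\ge3$, Poonen and Voloch \cite{PV} showed that the proportion of plane curves of degree $d$ over $\Q$ with points everywhere locally is a real density times $\prod_p\rho_d(p)$.

The main theorem of Bhargava, Cremona and Fisher \cite{BCF} is the formula
\[
\rho_3(p)=1-\frac{p^9-p^8+p^6-p^4+p^3+p^2-2p+1}{3(p^2+1)(p^4+1)(p^6+p^3+1)}.
\]
Rational functions of $p$ also govern the solubility of quadratic forms \cite{BCFJK}, of binary forms of any degree \cite{BCFG}, and of cubic forms in any number of variables \cite{BK}. For hyperelliptic curves small primes must be excluded: genus one is treated in \cite{BCF2}, where rationality for large $p$ is announced in every genus. The right question for plane curves is therefore whether $\rho_d(p)$ is a rational function for large $p$. The answer is yes for $d\le3$, by \cite{BCFJK} and \cite{BCF}. We answer it for all other $d$.

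\begin{thm}\label{main}
\begin{enumerate}
\item[{\rm(i)}] For $d=4$ and $d=5$ there is $R_d\in\Q(T)$ such that $\rho_d(K)=R_d(q)$ for every local field $K$ of sufficiently large residue characteristic.
\item[{\rm(ii)}] For $d\ge6$, no rational function agrees with $\rho_d(p)$ on a set of primes of density one.
\end{enumerate}
\end{thm}

We do not write down $R_4$ and $R_5$, nor an explicit bound on the excluded primes.

The source of non-rationality for $d\ne7$ is a reduction containing a double cubic. Solubility then depends on the number of points of the cubic, and averaging produces Hecke eigenvalues, as in Birch \cite{Bi} and Deligne \cite{De}. The difficulty is to show that these are not cancelled by any of the infinitely many other degenerations. We do this by looking at {\it denominators}. The double cubic contributes a cusp form with a coefficient whose denominator is nearly $(3d)!$. A degeneration can only cancel it if its monodromy group is comparably divisible, and we show that such degenerations have too large a codimension. In degree seven a singular cubic, the union of a conic and a line, plays the same role.

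For (i) we pass to semistable models, in the spirit of Koll\'ar \cite{Ko}. There the singular points behave independently, and can be treated by recursions like those of \cite{BCF,BCF2}. Throughout we use the fact, due to Denef and Loeser \cite{DL} and Cluckers and Loeser \cite{CL}, that such densities are combinations of point counts; see \cite{AWY} for a related use of this idea.

Section~\ref{sec:count} collects counts over finite fields. Section~\ref{sec:den} bounds the denominators. We prove part (ii) for $d\ne7$ in Section~\ref{sec:cusp} and for $d=7$ in Section~\ref{sec:seven}, and part (i) in Section~\ref{sec:rat}.

\section{Some counting over finite fields}\label{sec:count}

The characteristic is always assumed to be large. We put $N(r)=r(r+3)/2$. We write $\delta_n$ for the number of derangements of $n$ letters, so that $\delta_{n+\ell}\equiv-\delta_n \pmod\ell$ for odd $\ell$.

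\subsection{Counting functions}

A {\it counting function} is a finite $\overline\Q$-linear combination of functions $q\mapsto{\rm Tr}(\Frob_q\,|\,V)$, where $V$ is an irreducible subquotient of a Tate twist of the \'etale cohomology of a variety over $\Q$. The coefficient of $V$ is its {\it multiplicity}. By Chebotarev's theorem, the multiplicities are determined by the values on any set of primes of density one. We say that $V$ has {\it size} $q^w$ if it is pure of weight $2w$. We give the function $q$ the Hodge--Tate weight $1$. Two standard facts will be used.

\begin{itemize}
\item If a counting function is $O(q^w)$, then its constituents have size at most $q^w$. (Let $q$ run over the powers of each prime and apply Chebotarev's theorem to each weight; compare \cite{BE}.) So the multiplicity of a given $V$ also makes sense in an asymptotic expansion by counting functions.
\item Let $W$ be a variety with a Galois cover of group $\Gamma$, and let $\chi$ be an integer-valued class function on $\Gamma$. Then $\sum_{x\in W(\F_q)}\chi(\Frob_x)$ is a counting function with Hodge--Tate weights at most $\dim W$. Its multiplicities become algebraic integers after multiplication by $|\Gamma|$, as one sees by expanding $\chi$ in characters.
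\end{itemize}

\begin{lem}\label{lem:equiv}
The following are equivalent.
\begin{enumerate}
\item[{\rm(a)}] $\rho_d(p)$ agrees with a rational function on a set of primes of density one.
\item[{\rm(b)}] $\rho_d(K)$ is a fixed rational function of $q$ for all $K$ with $p$ large.
\item[{\rm(c)}] For each $M$ there is a Laurent polynomial $R$ such that $\rho_d(\F_q((t)))=R(q)+O(q^{-M})$ for $p$ large in terms of $M$.
\end{enumerate}
\end{lem}
\begin{proof}
By \cite{DL} and \cite[\S9]{CL}, the measure of a definable set is given, for all $K$ with $p$ large, by one expression $\sum_i r_i(q)\,\#D_i(\F_q)$. Here the $r_i$ are rational functions and the $D_i$ are definable in the language of rings. By Galois stratification, each $\#D_i(\F_q)$ is a counting function. So a polynomial in $q$ times $\rho_d(K)$ is a counting function. Each of (a), (b), (c) says that all its constituents are powers of $q$.
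\end{proof}

From now on $K=\F_q((t))$ and $\O=\F_q[[t]]$.

\subsection{Bad curves}

Call a plane curve {\it bad} if each of its simple geometric components has the same degree as some other simple component. For large $q$ the reduction of a primitive insoluble form is bad, since Frobenius can fix no simple component.

Let $b(m)$ be the dimension of the family of bad reduced curves of degree $m$. Curves with components of degrees $r_i$ form a family of dimension $\frac12\sum r_i^2+\frac32m$. Maximising the sum of squares gives
\[
b(2e)=e(e+3),\qquad b(2e+3)=e(e+3)+6\quad(e\ne3),\qquad b(9)=27.
\]
The same comparison shows the following, for $m\ne5,7$:
\begin{equation}\label{absorb}
\parbox{0.85\textwidth}{if $k$ components have degrees that occur at least five times, then the family has dimension at most $b(m)-k$.}
\end{equation}
The number of reduced curves of degree $m$ over $\F_q$ with no component fixed by Frobenius is $\beta_mq^{b(m)}$, up to terms of smaller Hodge--Tate weights. Here $\beta_m$ is the proportion of derangements among the degree-preserving permutations of the components, summed over the largest families. Thus $\beta_0=1$, $\beta_m=\frac12$ for even $m>0$, and
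\[
\beta_3=\beta_9=\tfrac13,\qquad \beta_5=\tfrac{11}{30},\qquad \beta_7=\beta_{11}=\tfrac16 .
\]
Finally, suppose the multiple components of a bad curve of degree $d$ have total degree $\sigma$, counted with multiplicity. Then the curve moves in a family of dimension at most
\begin{equation}\label{dimsigma}
b(d-\sigma)+N(\tfrac\sigma2)\quad(\sigma\text{ even}),\qquad b(d-\sigma)+N(\tfrac{\sigma-3}2)+2\quad(\sigma\text{ odd}).
\end{equation}

\subsection{Forms without zeros on a curve}

Let $G$ be a reduced plane curve over $\F_q$ of degree $r\le d$ and arithmetic genus $g$. Assume its components $G_i$, of degrees $r_i$, are geometrically irreducible. Let $J$ be the group of line bundles of degree zero on each component. Choosing a smooth rational point on each $G_i$ extends every character $\eta$ of $J$ to all line bundles. By orthogonality, a random form of degree $d$ vanishes at no singular point and no rational point of $G$ with probability
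\begin{equation}\label{char}
P_G=\frac{(q-1)q^{g-1-rd}}{|J|}\sum_\eta\overline\eta(\O_G(d))\prod_iA_i(\eta).
\end{equation}
Here $A_i(\eta)$ is the coefficient of $T^{r_id}$ in $\prod(1-\eta(x)T^{\deg x})^{-1}$, the product being over the closed points $x\in G_i$ of degree at least $2$ that are smooth on $G$. If $\eta$ is nontrivial on the degree zero divisors of $G_i$, then
\begin{equation}\label{weil}
A_i(\eta)=O(q^{r_id/2}).
\end{equation}
Indeed, in the logarithm of the product the coefficient of $T$ is zero, and that of $T^k$ is $O(q^{k/2})$ for $k\ge2$ by Weil's bound.

\begin{lem}\label{lem:cubic}
Let $n=3d$, and let $f$ be a cuspidal eigenform of level one and weight $j+2$, where $j<n$. Put
\[
\gamma(n,j)=\frac{n\,\delta_{n-1-j}+(-1)^{n-j}}{n\cdot j!\,(n-1-j)!}.
\]
In $\sum_CP_C$, summed over smooth cubics, the twist of the representation of $f$ with top Hodge--Tate weight $9$ has multiplicity $-\gamma(n,j)$. If $d\ge7$, then in $\sum P_{C\cup L}$, summed over smooth cubics and transversal lines, the twist with top weight $11$ has multiplicity $-\gamma(n,j)\delta_d/d!$.
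\end{lem}
\begin{proof}
Let $\#C(\F_q)=q+1-a$, and apply inclusion--exclusion to the rational zeros of a nonzero section of $\O_C(d)$. Any $k<n$ points impose independent conditions. A set of $n$ zeros is determined by $n-1$ of them and imposes $n-1$ conditions. We may ignore coincidences among the points, and multiples of $1/q$, since these lower the Hodge--Tate weights. So we may replace $P_C$ by
\[
\sum_{k<n}\frac{(z-1)^k}{k!}-\frac{(z-1)^{n-1}}{n!},\qquad z=a/q .
\]
The coefficient of $z^j$ here is $\gamma(n,j)$.

A sum over $C$ is $|\PGL_3(\F_q)|$ times the sum over elliptic curves $E$ weighted by $1/|\Aut E|$. By the Eichler--Selberg formula \cite{Bi,De}, $\sum_Ea^i/|\Aut E|$ is zero for odd $i$. For even $i$ it is minus the sum of the traces on the representations of the eigenforms of weight $i+2$, plus a polynomial in $q$, plus terms of Hodge--Tate weights at most $i$. This proves the first claim.

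For $C\cup L$ use \eqref{char}. The characters that do not factor through the Jacobian of $C$ satisfy \eqref{weil} on both components, and contribute $O(q^{3-2d})$. This is negligible, because $2d-3>(j+1)/2$. The other characters give $P_C$ times a rational function of $q$ that depends only on the splitting of $C\cap L$ and equals $\delta_d/d!+O(1/q)$.
\end{proof}

Note that $\gamma(n,n-1)=\gamma(n,n-2)=1/(n\,(n-2)!)$.

\begin{lem}\label{lem:G}
Let $e\ge4$, and let $V$ be a twist of the representation of the cusp form of weight $12$, with top Hodge--Tate weight at least $N(e)-1$. Let $G$ run either over the smooth curves of degree $e$, or over those with exactly one singularity, a node. Let $q\xi_1,q\xi_2,\dots$ be the Frobenius eigenvalues of its normalisation. Let $\Phi(G)$ be a power series in $1/q$ and the $\xi_i$, symmetric in the $\xi_i$; its terms divisible by $1/q$ may depend on the splitting of the node. Then $V$ does not occur in $\sum_G\Phi(G)$.
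\end{lem}
\begin{proof}
Since $\xi_i=O(q^{-1/2})$, we may discard terms of degree above $13$ in the $\xi_i$, or above $11$ in the nodal case. What remains is a $\Q[1/q]$-linear combination of terms $q^{-i}\#G^{(i)}(\F_q)$, with $i\le13$ or $i\le11$ respectively. Here $G^{(i)}$ is the space of $i$ distinct points of $G$, twisted by a permutation.

In the nodal case, the node and the $i$ points impose $3+i\le N(e)$ conditions. So the total space of the $G^{(i)}$ is equivariantly birational to a projective bundle over $(\P^2)^{i+1}$, and $V$ does not occur.

Now take the smooth and nodal curves together. Outside codimension $2$, any $i\le13$ points of $\P^2$ impose independent conditions on curves of degree $e$. Points on a smooth $G$ are dependent only if they contain a divisor cut out by a cubic, which is a condition of codimension at least $3$. General points on a nodal $G$ are independent. So the total space agrees, outside codimension $2$, with a projective bundle over an open subset of $(\P^2)^i$ whose complement has codimension at least $2$. Again $V$ does not occur. Subtracting the nodal curves finishes the proof.
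\end{proof}

\section{Strata and their denominators}\label{sec:den}

\subsection{Preliminaries}

Let $\Delta$ be the discriminant. Fix a large $M$, and consider forms $F=\Fb+tF_1+t^2F_2+\cdots$ with $\Fb\ne0$ and $v(\Delta)\le M$. The other primitive forms have measure $O(q^{-M/\deg\Delta})$. By Hensel's lemma, solubility depends only on $F$ modulo $t^{M'}$ for $M'$ large. We therefore take $F$ to be a polynomial of degree less than $M'$ in $t$, up to constant factors.

Let $X$ be the surface $F=0$. Call a point $P$ of $\Fb$ {\it special} if the normalisation of $X$ is singular above $P$ and, geometrically, some section of $X$ passes through $P$. Blow up the special points, normalise, and take the minimal resolution $\X$ whose fibres over the special points have simple normal crossings. A component of multiplicity one in the special fibre of $\X$ either dominates a component of $\Fb$ or lies over a special point. For large $q$, the form $F$ is soluble exactly when Frobenius fixes one of these components.

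Divide the space of forms $F$ into finitely many irreducible strata $W$ over $\Q$, on which this construction, and all discrete invariants used below, are constant. Each $W$ has a finite monodromy group $\Gamma$. Let $\chi$ be the indicator function of the elements of $\Gamma$ that fix no component of multiplicity one. Up to the error above,
\begin{equation}\label{sum}
\#\P^{N(d)}(\F_q)\,(1-\rho_d(K))=\sum_WS_W,\qquad S_W=q^{-(M'-1)(N(d)+1)}\sum_{F\in W(\F_q)}\chi(\Frob_F).
\end{equation}
We discard the strata with $\chi=0$, so that $\Fb$ is bad.

The {\it cost} $c$ of $W$ is its codimension among forms with a given general reduction $\Fb$. The {\it dimension} of $W$ will mean the dimension of its family of curves $\Fb$, minus $c$. The Hodge--Tate weights of $S_W$ are at most this dimension.

Fix a prime $\ell\ge5$. We say that $W$ has {\it exponent} at most $k$ if $\chi$ factors through a quotient of $\Gamma$ whose order has $\ell$-adic valuation at most $k$. All multiplicities in $S_W$ then have $\ell$-adic valuation at least $-k$. In this section we bound the exponent in terms of the cost, working over $\C$.

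\subsection{The conditions imposed by a special point}

Take general affine coordinates $x,y$ at a special point $P$, and put $\m=(x,y,t)$. Let $m$ be the multiplicity of $F$ at $\m$, and write
\[
f=t^{-m}F(tx,ty,t)=\sum_jt^jf_j(x,y),\qquad \deg f_j\le m+j .
\]
Put $s=\deg f_0-1$ and $u=m-s$. Every component of multiplicity one over $P$ maps to the affine curve $f_0=0$, so there is at most one if $s\le0$. Suppose that $s\ge1$. Then $f$ is a unit times a polynomial $g\in\C[x][[t]][y]$, monic of degree $s+1$. Let $\kappa$ be the $t$-adic valuation of its discriminant. Let $r$ be its number of irreducible factors over $\C[[t]]$ for general $x\in\C$.

\begin{lem}\label{lem:ideal}
There are an ideal $I_P\subset\m^m$ of finite colength and a finite set $S\subset\Z_{\ge0}\times\{0,\dots,s-1\}$, closed under decreasing either coordinate, with the following properties.
\begin{enumerate}
\item[{\rm(a)}] $I_P$ contains $F$, $tF_x$, $tF_y$, $tF_t$, and every tangent vector $\dot F$ to $W$ that does not move $P$.
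\item[{\rm(b)}] The number $a=|S|$ is at least $(\kappa+s+1-r)/2$, and at least $(\kappa+1)/2$ if $\kappa>0$.
\item[{\rm(c)}] Call $t^hx^iy^e$ a {\rm test monomial} if $h\ge1$ and either $h+i+e<m$ or $(h+i+e-m,e)\in S$. For every $k$, the test monomials of total degree less than $k$ are linearly independent modulo $I_P+\m^k$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a general $x$. Let $A=\C[[t]][y]/(g)$, and let $y_i$ be the roots of $g$. Let $A'$ be the ring of elements of the normalisation of $A$ that take congruent values at congruent roots. Then $g_yA'$ is an ideal of $A$, of colength $\kappa-{\rm length}(A'/A)$. The normalisation modulo $A$ has length $(\kappa-s-1+r)/2$. If $r=s+1$ and $\kappa>0$, then $A'$ is strictly smaller than the normalisation. So this colength satisfies the bounds in (b).

Let $\mathfrak a_x\subset\C[y][[t]]$ be the preimage of $g_yA'$. Let $I_P$ consist of those $\Phi\in\m^m$ with $t^{-m}\Phi(tx,ty,t)\in\mathfrak a_x$ for general $x$. In an equisingular deformation of $g$ we have $\dot f(y_i)=-f_y(y_i)\dot y_i$ with $(\dot y_i)\in A'$, and so $\dot f\in\mathfrak a_x$. This applies to tangent vectors to $W$, and to varying $x$, translating $y$ and rescaling $t$. This proves (a).

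Define the leading monomial of a series by taking first the lowest power of $t$ and then the highest power of $y$. Let $S$ index the monomials $t^jy^e$ that are not leading monomials of $\mathfrak a_x$, for general $x$. Since $g_y\in\mathfrak a_x$, they have $e<s$. A combination of test monomials lying in $I_P+\m^k$ has no terms of degree less than $m$. It therefore gives an element $\sum_{S}h_{j,e}(x)t^jy^e$ of $\mathfrak a_x+(t^{k-m})$, with all $j<k-m$, and this must vanish. This proves (c).
\end{proof}

The number of test monomials is
\begin{equation}\label{cP}
c_P=\binom{m+1}3+\sum_{(j,e)\in S}(m+j-e)\ \ge\ \binom{m+1}3+a\Bigl(u+\frac s2\Bigr)+\frac{a^2}{2s}.
\end{equation}
For the inequality, use $\sum e\le a(s-1)/2$ and $\sum j\ge a^2/(2s)-a/2$. The number of test monomials divisible by $t^2$ is $c'_P=c_P-\binom m2-a$.

\subsection{The monodromy at a special point}

Consider a finite connected graph whose vertices $v$ carry integers $N_v\ge1$ and $g_v,a_v\ge0$, with $r=\sum a_v>0$. A {\it tail} is a maximal chain, ending in a leaf, of vertices of valency at most $2$ with $g_v=a_v=0$. Assume that, for each tail attached at a vertex $v$, the value of $N$ at its leaf is a proper divisor of $N_v$. Put
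\[
E=\sum_vN_v\,(2-2g_v-a_v-{\rm valency}(v)).
\]

\begin{lem}\label{lem:graph}
A nontrivial $\ell$-group of automorphisms of this labelled graph has a faithful rational representation of dimension at most $1-E$. If it fixes the vertices with $a_v>0$, the bound improves to $2-r-E$.
\end{lem}
\begin{proof}
Delete the tails. Suppose a remaining vertex $v$ had $e_v$ tails, and now has valency $h_v$. Let $\Sigma$ be the set of vertices with $g_v>0$ or $a_v>0$; in the second case keep only one of those with $g_v=0$. Take the direct sum of $H_1$ of the graph, the sum-zero functions on $\Sigma$, and, for each $v$, the sum-zero functions on the tails at $v$. An element acting trivially fixes $\Sigma$, and fixes every leaf of the pruned graph, since a leaf with $g_v=a_v=0$ has $e_v\ge2$. As it also acts trivially on $H_1$, it fixes the pruned graph, and then the tails. So the representation is faithful.

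Put $\gamma_v=2g_v-2+a_v+h_v$. The vertex $v$ and its tails contribute $N_v\gamma_v+\sum(N_v-N_{\rm leaf})$ to $-E$. This is at least $\gamma_v+\max(e_v-1,0)$. That is clear if $\gamma_v\ge0$. If $\gamma_v=-1$ and $e_v\ge2$, the contribution is at least $N_v(e_v/2-1)\ge e_v-2$. In the remaining case the graph is a chain without automorphisms. Since $\sum\gamma_v=2\dim H_1-2+2\sum g_v+r$, both bounds follow.
\end{proof}

Fix a Sylow $\ell$-subgroup of $\Gamma$. Let $H_P$ be the group induced by the stabiliser of $P$ on the components of multiplicity one over $P$. Call $P$ {\it wild} if $H_P\ne1$.

\begin{lem}\label{lem:mu}
If $P$ is wild, then $|H_P|$ divides $w!$, where $w=\ell\lfloor\mu/(\ell-1)\rfloor$ and
\[
\mu=\begin{cases}
s^2+2a&(u=1),\\
s^2+u\kappa+2s-2&(u\ge2).
\end{cases}
\]
If $\ell>m$, we may instead take $\mu=s(s-1)+2a$ when $u=1$, and $\mu=s^2+u\kappa+s-1$ when $u\ge2$.
\end{lem}
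\begin{proof}
By Minkowski's bound, the order of an $\ell$-subgroup of $\GL_\mu(\Q)$ divides $w!$. So it suffices to apply Lemma~\ref{lem:graph} to suitable dual graphs, with $g_v$ the genus. The hypothesis on tails will hold because, by minimality, their curves have self-intersection at most $-2$.

Suppose that $u=1$. A general plane section $z=0$ of $X$ at $P$ has $r$ branches and Milnor number $s^2+\kappa$. Take the graph of all components over $P$. Let $N_v$ be the order of $z$, and $a_v$ the number of points of the strict transform of $z=0$. By A'Campo's formula \cite{AC}, $E$ is the Euler characteristic of the Milnor fibre of $z$ on the normalisation of $X$. Hence $1-E\le s^2+\kappa$. There are at most $m$ vertices with $a_v>0$, so they are fixed if $\ell>m$. Now use $\kappa\le2a-s-1+r$. If $X$ has $n$ analytic branches at $P$, we add over the branches and include the sum-zero functions on the set of branches. The bounds persist, because the Milnor numbers of their sections sum to at most $s^2+\kappa-(n-1)$.

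Suppose that $u\ge2$. Take the graph of the components that meet the affine chart $f=0$. Let $N_v$ be the order of $t$, and $a_v$ the number of points at infinity. Now $E$ is the Euler characteristic of the curve $f=0$ in a large bidisc, for small $t\ne0$. This curve is a cover of degree $s+1$ of a disc. Its total ramification $\nu$ is the degree in $x$ of the coefficient of $t^\kappa$ in the discriminant of $g$. Give $x,y,t$ the weights $1,1,-u$. Every term of $f$, and hence of $g$, has weight at most $s+1$. Therefore $\nu\le s(s+1)+u\kappa$.

A connected component of the graph corresponds to a cover of some degree $m_i$ with ramification $\nu_i$, and has $1-E_i=\nu_i-m_i+1$. This vanishes if $m_i=1$, and is at most $\nu_i-1$ otherwise. So the representations of Lemma~\ref{lem:graph} have total dimension at most $\max(\nu-1,0)$. The connected components can be permuted only if $\ell\le m$. This requires at most $s-1$ further dimensions, unless all $m_i=1$, when $s$ dimensions suffice in all.
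\end{proof}

For wild $P$, let $w_P$ be the least $w$ such that $|H_P|$ divides $w!$. When $\Fb$ is fixed, $P$ can move only if it is a smooth point of the reduced curve $\Fb_{\rm red}$. Put $\epsilon_P=1$ in this case, and $\epsilon_P=0$ otherwise.

\begin{cor}\label{cor:w}
If $P$ is wild, then $t^3\notin I_P$ and $w_P\le c_P-\epsilon_P\le3(c'_P-\epsilon_P)$.
\end{cor}
\begin{proof}
Since $\mu\ge4$, we have $a\ge1$ if $m=3$ and $a\ge2$ if $m=2$. So $t^3$ is a test monomial, and \eqref{cP} gives $3c_P'\ge c_P+2$. This proves the last inequality. As $w_P\le5\mu/4$, the first inequality follows whenever $c_P>5\mu/4$.

Let $u=1$. For $m\le4$, the inequality $c_P>5\mu/4$ is immediate from \eqref{cP} and $\mu=s(s-1)+2a$. For $m\ge5$ we have
\[
c_P-\tfrac54\mu\ge\tfrac1{12}(m-1)(2m-3)(m-5)+\tfrac12a .
\]
So $w_P\le c_P$, and equality requires $m=\ell=5$ and $a=0$. It also requires that the vertices with $a_v>0$ are moved, so $f_0$ consists of five distinct lines. If $\epsilon_P=1$ these lines are parallel, and then $w_P=5$.

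Let $u\ge2$. If $\kappa=0$, use $\binom{s+3}3>\frac54(s^2+2s-2)$. Otherwise $\kappa\le2a-1$, and minimising over real $a$ gives
\[
24\,(c_P-\tfrac54\mu)\ge s^3+30s^2(u-1)-15su^2+4u^3-64s+26u+60 .
\]
For $u=2$ the right side is $s^3+30s^2-124s+144>0$. For $u\ge3$ it exceeds $15s^2-64s+138>0$, because $15s^2-15su+4u^2>0$.
\end{proof}

\subsection{The global bound}

A finite scheme $Z\subset\P^2$ imposes at least $\min({\rm length}\,Z,\,d+1)$ conditions on forms of degree $d$. We need the following improvement.

\begin{lem}\label{lem:davis}
Suppose that $Z$ lies on a curve of degree $d-1$, and that the curves of degree $d$ through $Z$ have no common component. Then $Z$ imposes at least $\min({\rm length}\,Z,\,3d-1)$ conditions on forms of degree $d$.
\end{lem}
\begin{proof}
Let $h_i$ be the first difference of the Hilbert function. It equals $i+1$ below the initial degree of the ideal, and is then nonincreasing. Davis's theorem \cite{Da} says that if $0<h_i=h_{i+1}\le i$, then the forms of degree $i+1$ through $Z$ have a common factor. So if $h_{d+1}\ge1$, then $h_d\ge2$ and $h_{d-1}\ge3$, and $h_0+\dots+h_d\ge3d-1$.
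\end{proof}

Next suppose that $X$ is singular along a line $L:y=0$, fixed by some element with $\chi=1$. This means that $y^2\mid\Fb$ and $y\mid F_1$, which costs $d+1$ conditions. Write
\begin{equation}\label{UBC}
F\equiv Uy^2+Byt+Ct^2\pmod{(y,t)^3},
\end{equation}
where $U,B,C$ are binary forms of degrees $d-2$, $d-1$, $d$. If $U=0\ne B$, or if $U\ne0$ and $B^2-4UC$ is not a square, then exactly one component of multiplicity one dominates $L$. This is impossible. So one of the following holds.
\begin{itemize}
\item $U=B=0$. The cost is then at least $2d+1$.
\item $U\ne0$ and the quadratic is $(u_1y+b_1t)(u_2y+b_2t)$ with $u_1u_2=U$. The $b_i$ have $d+2$ coefficients, against $2d+1$ for $B$ and $C$, so the cost is at least $2d$.
\end{itemize}
Being singular along a curve of degree at least $2$ costs at least $2d+1$. Hence {\it $X$ is normal if $c<2d$}.

Write $[x]=v_\ell(x!)$, so that $[x]+[y]\le[x+y]$.

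\begin{prop}\label{prop:exp}
Suppose that $c\le3d-2$, and that $\Fb$ has at most four multiple components, of degrees $r_i$. If $c\ge2d$, suppose also that $\Fb$ is reduced or that its only multiple component is a triple line. Let $k$ be the number of simple components whose degree occurs at least five times. Then $W$ has exponent at most
\[
[k]+[c]+\sum_i[r_id].
\]
\end{prop}
\begin{proof}
Consider the wild points, together with the other special points off the multiple components. For the latter put $I_P=\m^2$ and $w_P=c_P=1$. We claim that $\sum w_P\le c$.

Fix $\Fb$ and the positions of these points. The tangent space $T$ to the resulting locus has codimension at most $c+\sum\epsilon_P$. For $j\ge1$, let $Z_j\subset\P^2$ be defined at each $P$ by $(I_P:t^j)+(t)$. An element of $T$ of order $j$ in $t$ has leading coefficient vanishing on $Z_j$. So $c+\sum\epsilon_P$ is at least the sum over $j$ of the number of conditions imposed by $Z_j$. The lengths of the $Z_j$ sum to at least $\sum c_P$, and those with $j\ge2$ to at least $\sum c_P'$. Also $Z_1\supset Z_2\supset\cdots$, and $Z_3$ contains every wild point. All this holds equally for any subset of the points.

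Suppose that $X$ is normal. The partial derivatives of $\Fb$, and $F_1$, vanish on $Z_1$ and have finitely many common zeros. So Lemma~\ref{lem:davis} applies to each $Z_j$. If there were $3d-1$ points, they alone would give $c\ge3d-1$; so there are fewer. If $Z_1$ imposed dependent conditions, it would impose at least $3d-1$, while $Z_2$ imposes at least $\sum\epsilon_P$. This again contradicts $c\le3d-2$. Hence every $Z_j$ imposes independent conditions, and $c\ge\sum(c_P-\epsilon_P)\ge\sum w_P$.

Otherwise $X$ is singular along a triple line $L$, and $U=B=0$ in \eqref{UBC}. We have $C\ne0$, since otherwise $c\ge3d+2$. The coefficient of $t$ in an element of $T$ is divisible by $y^2$ and vanishes at the special points off $L$. Put $c_0=c-2d-1$, so that $c_0\le d-3$. Argue as before with $Z_2$ and $Z_3$, using the bound $d+1$ in place of $3d-1$. We find that $c_0$ is at least the number of special points off $L$ plus $\sum_{\rm wild}(c_P'-\epsilon_P)$. Hence $\sum w_P\le3c_0\le c$. This proves the claim.

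The special points on a multiple component are zeros of $F_1$, or of $C$ in the second case. So there are at most $r_id$ of them. Permuting components and these points accounts for $[k]+\sum[r_id]$. The groups $H_P$ and the permutations of the other special points account for at most $[\sum w_P]$, because $n!\,(w!)^n$ divides $(nw)!$.
\end{proof}

\section{Proof of Theorem~\ref{main}(ii) for $d\ne7$}\label{sec:cusp}

\subsection{Outline of the proof}

Put $n=3d$. We choose a {\it main family} of reductions, of one of the forms
\[
\Fb=C^2U,\quad D=9+b(d-6),\qquad\text{or}\qquad \Fb=C^2L^3U,\quad D=11+b(d-9).
\]
Here $C$ is a smooth cubic, $L$ is a line, $U$ is bad and reduced, and $D$ is the dimension. A general $F$ with such a reduction is insoluble exactly when Frobenius fixes no component of $U$ and $F_1$ has no rational zero on the multiple components.

Let $V$ be the twist, with top Hodge--Tate weight $D$, of the representation of an eigenform of weight $j+2$. Strata of dimension less than $D$ do not contain $V$. So, by Lemma~\ref{lem:cubic}, the main family contributes $V$ to \eqref{sum} with multiplicity
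\begin{equation}\label{mult}
-\beta_{d-6}\,\gamma(n,j),\qquad\text{respectively}\qquad-\beta_{d-9}\,\gamma(n,j)\,\delta_d/d!\,.
\end{equation}
Let $-\pi$ be its $\ell$-adic valuation. It suffices to show that the other strata of dimension at least $D$ have exponent less than $\pi$, apart from some whose sum does not contain $V$. For then $V$ occurs in \eqref{sum} for all large $M$, and Lemma~\ref{lem:equiv} gives the theorem.

We list these strata using \eqref{dimsigma}. For fixed parity of $\sigma$ that bound is convex in $\sigma$, apart from the single value with $d-\sigma=9$. So only the ends of the range, and that value, need checking. By \eqref{absorb}, the resulting bound on $c$ is also a bound on $k+c$, unless $d-\sigma$ is $5$ or $7$. The hypotheses of Proposition~\ref{prop:exp} hold in each case where we use it.

Until Section~\ref{sec:five}, we let $j$ be the even one of $n-1$ and $n-2$. There is an eigenform of weight $j+2\ge18$, and $\gamma(n,j)=1/(n\,(n-2)!)$.

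\subsection{Even degrees: $d=6$ and $d\ge14$}

Take the family $C^2U$, and a prime $\ell$ dividing $3d-5$; necessarily $\ell\ge5$. The other strata have $\sigma=0,2,4$, and exponent at most
\[
[3d-9],\qquad[d]+[2d-9],\qquad[2d]+[d-6],
\]
respectively. Each is at most $[3d-6]$, which is less than $[3d-2]\le\pi$.

\subsection{Odd degrees: $d=9$ and $d\ge15$}

For $d=9,15,17$, take the family $C^2U$ and $\ell=23,43,47$ respectively. Then $\pi=1$. The other strata have $c<\ell$ and multiple components of degree at most $2$. Since $2d<\ell$, they have exponent $0$.

For $d\ge19$, take the family $C^2L^3U$. One of $d$ and $d-2$, say $d'$, has a prime factor $\ell\ge5$. Then $\delta_d\equiv\pm1\pmod\ell$, so $\pi\ge[3d']+[d']$. The other strata are as follows.
\[
\begin{array}{c|l@{\qquad\qquad}c|l}
\sigma&\text{exponent at most}&\sigma&\text{exponent at most}\\ \hline
0&[3d-14]&5&2[d]+[2d-15]\\
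2&[d]+[2d-11]&6&[3d]\\
3&[d]+[3d-18]&7&[d]+[2d]+[d-9]\\
4&[2d]+[d-5]&&
\end{array}
\]
We have $[d]=[d']$ and $[2d]=[2d']$. Also $[3d]<[3d']+[d']$: here $[3d]=[3d']$ unless $\ell=5$ and $d'=d-2$, and in that case $v_5(3d'+5)<d'/5$. Finally, $[x]<[y]$ whenever $x<y$ and $\ell\mid y$. So every entry is less than $[3d']+[d']$.

\subsection{The degrees $8$, $10$, $11$, $12$ and $13$}\label{sec:five}

Take the family $C^2U$ and $j=10$. There is now one more family of dimension at least $D$. It is $\Fb=G^2$ if $d=2e$, and $\Fb=G^2T$ with $T$ three lines if $d=2e+3$. Here $G$ has degree $e\in\{4,5,6\}$, and the dimension is $D$ or $D+1$.

We claim that this family does not contribute $V$. We may ignore its loci of codimension at least $2$. The choice of three conjugate lines, concurrent or not, then contributes a polynomial in $q$. The insoluble forms are of two kinds.
\begin{itemize}
\item $G$ is smooth or has one node, and $F_1$ has no rational zero on $G$.
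\item $G$ is smooth and $F_1$ has exactly one rational zero on $G$, a double one. At this point $f_0$ is a quadratic in one variable with a random constant term, and it must be irreducible. This has probability $(q-1)/(2q)$.
\end{itemize}
Apply \eqref{char}, in the second case to $\O_G(d)$ minus twice a rational point. By \eqref{weil}, the characters $\eta\ne1$ contribute $O(q^{-7})$, which is negligible. The term $\eta=1$ is a series $\Phi(G)$ as in Lemma~\ref{lem:G}, since $A(1)$ and $|J|$ are read off from the zeta function. That lemma proves the claim.

For $d=8,10,11,12,13$, the numerator $n\delta_{n-11}+(-1)^n$ of $\gamma(n,10)$ is congruent to $4,1,2,6,3$ modulo the prime $\ell$ in the following table. This gives $\pi$, and Proposition~\ref{prop:exp} gives the last column.
\[
\begin{array}{c|c|c|l|c}
d&\ell&\pi&\text{remaining }(\sigma,\ \text{bound on }c)&\text{exponent at most}\\ \hline
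8&5&4&(0,15),\ (2,7),\ (4,2)&3\\
10&5&6&(0,21),\ (2,11),\ (4,4)&4\\
11&5&7&(0,15),\ (2,10),\ (3,11),\ (4,2),\ (5,3)&5\\
12&7&4&(0,27),\ (2,15),\ (3,2),\ (4,6)&3\\
13&7&5&(0,21),\ (2,11),\ (3,17),\ (4,7),\ (5,7),\ (7,0)&4
\end{array}
\]
This completes the proof for $d=6$ and $d\ge8$.

\section{Proof of Theorem~\ref{main}(ii) for $d=7$}\label{sec:seven}

A bad septic consists of lines and conics. Write $L,M,N$ for lines, $Q$ for a conic, and $U_i$ for a bad reduced curve of degree $i$. The families and their dimensions are as follows.
\[
\begin{array}{c|c|c|c|c|c|c|c}
\text{reduced}&L^2U_5,\ L^3U_4&Q^2U_3&L^2M^2U_3&L^4U_3,\ L^3M^2U_2&Q^2L^3&L^2M^2N^3,\ L^5U_2&L^iM^{7-i}\\ \hline
\le16&12&11&10&8&7&6&\le4
\end{array}
\]
We take $\ell=7$ and $V=\psi(q)q^{-11}$, where $\psi$ is a cubic character modulo $7$. Only strata of dimension at least $-11$ matter. For these, $c$ is at most the {\it budget}, which is $11$ plus the dimension of the family of $\Fb$.

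\subsection{The main family}

The main family consists of the $F$ for which $\Fb=Q^2L^3$, the cubic $G=QL$ is reduced, and $F_1$ meets $G$ in $21$ distinct smooth points. Here $Q$ may be singular. Such an $F$ is insoluble exactly when none of the $21$ points is rational.

We count these forms by \eqref{char}, with Euler factors $1+\eta(x)T^{\deg x}$. A conjugate pair of lines is treated as one line over $\F_{q^2}$. The terms with $\eta=1$ sum to a rational function of $q$.

Let $\eta$ have order $k>1$, and put $h=|J|$. The smooth part of each rational component is a torsor under the generalised Jacobian, so the $L$-series of $\eta$ on it is $1$. Its generating series is therefore even if $k=2$, and is $(1-(-T)^k)^{-h/k}$ if $k>2$. The coefficient of $T^7$ vanishes unless $k=7$. In that case $\eta(\O_G(7))=1$, and the coefficients of $T^7$ and $T^{14}$ are $-h/7$ and $h(h+7)/98$.

So we need $h=q\mp1$ and $7\mid h$. Triangles contribute only $O(q^{-12})$. For each sign there are $\frac12q^7+O(q^6)$ pairs of a smooth conic and a transversal line. The six characters of order $7$ contribute
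\[
\frac{q^7}2\cdot q^{-20}\cdot\frac6q\cdot\frac{-q}7\cdot\frac{q^2}{98}+O(q^{-12})=-\frac3{686}\,q^{-11}+O(q^{-12})
\]
if $q\equiv\pm1\pmod7$, and there are no such characters otherwise. Hence $V$ has multiplicity $-1/686=-1/(2\cdot7^3)$ in the main family. It remains to show that every other stratum within budget has exponent at most $2$.

\subsection{Live points}

Call a point or component of $\Fb$ {\it live} if it is fixed by some element with $\chi=1$, and {\it dead} otherwise. Simple components are dead. To evaluate $\chi$, we need only the action on
\begin{itemize}
\item the components of $\Fb$, and the components of $\X$ dominating live ones;
\item the special points that lie on live components or are singular on $\Fb_{\rm red}$;
\item the components over live points.
\end{itemize}
Let $R$ be the $7$-adic valuation of the order of the group acting on the first two sets. For a live special point $P$, let $k_P$ be the least exponent for the local condition that no component of multiplicity one over $P$ is fixed. The exponent of $W$ is at most $R+\sum k_P$. In this section {\it wild} means live with $k_P>0$. In the notation of Lemma~\ref{lem:mu}, we have $\mu\ge6k_P$.

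\medskip
{\it Double points of $\Fb$.} Here $F$ is a unit times $y^2-b(x,t)$, after a translation of $y$. The general plane section has Milnor number ${\rm mult}(b)-1$, so ${\rm mult}(b)\ge6k_P+1$. Tangent vectors fixing $P$ lie in $(y)+\m^{6k_P+1}$. We use this ideal as $I_P$, with the test monomials $t^hx^i$, $h\ge1$, $h+i\le6k_P$. A wild double point therefore has $21$ test monomials of degree at most $6$. The case $k_P\ge2$ exceeds every budget.

\medskip
{\it Triple points of $\Fb$ are not wild.} At a live triple point, $\Fb$ is three distinct lines or a triple line. In the first case $\mu\le2$. In the second, $F$ is a unit times $y^3+a(x,t)y+b(x,t)$, after a translation of $y$.

Compare the Gauss valuations of $a$ and $b$ on a rational disc in the $x$-line. If $3v(a)<2v(b)$, then $F$ is soluble. Otherwise, either $F$ is soluble, or $3\nmid v(b)$, or the reduction of the rescaled cubic consists of three conjugate sections. In the last two cases, only the subdiscs containing zeros of $b$ remain undecided. If ${\rm mult}(b)\le6$, there are at most six such zeros. The local condition is then read from permutations of at most six subdiscs, and of three sheets, at each stage. So $k_P=0$.

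If ${\rm mult}(b)\ge7$, then ${\rm mult}(a)\ge5$, since $P$ is live. Tangent vectors fixing $P$ then lie in $(y^2)+\m^6$. This gives $25$ conditions, so $c\ge24$, while the budget is at most $23$.

\medskip
{\it Higher points}, that is, points of multiplicity at least $4$ on $\Fb$. If such a point is wild, then $m\ge4$ or $(m,s)=(3,1)$. Lemma~\ref{lem:mu} and \eqref{cP} give the following lower bounds for $c_P$.
\[
\begin{array}{c|ccccc}
(m,s)&(3,1)&(4,1)&(4,2)&(4,3)&m\ge5\\ \hline
k_P=1&11&19&14&10&20\\
k_P=2&22&25&22&19&20\\
k_P\ge3&29&32&26&31&29
\end{array}
\]
There are always ten test monomials of degree at most $4$. Those counted in the second row can be taken of degree at most $6$, and those in the third row of degree at most $7$. When $m=5$, the badness of $f_0$ gives one more condition beyond the $20$. The entry $19$ for $(4,3)$ has $\kappa>0$, so $P$ is then a quadruple point of $\Fb$ with nonreduced tangent cone.

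The simple components through a live point are permuted without fixed points. Inspecting the list of families, we find that a live higher point makes the budget at most $24$. If there is also a second wild point, the budget is at most $22$. If the higher point can move, it lies on a line of multiplicity at least $4$, and the budget is at most $19$.

\subsection{The contribution of the multiple components}

If $\Fb$ is seven distinct lines, then $R\le1$. Otherwise a $7$-group fixes all components and all singular points of $\Fb_{\rm red}$. So $R$ comes from the other special points on live multiple components.

The surface $X$ is normal along a smooth double conic. Otherwise, as for \eqref{UBC}, the vanishing of $F_1$ would cost $15$ and the factorisation of the quadratic would cost $10$ more, against a budget of at most $22$. Thus the conic contributes at most $2$ to $R$. Equality requires $14$ simple zeros of $F_1$, all smooth on $\Fb_{\rm red}$. Simple zeros are dead, by Hensel's lemma.

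For a live line $L$ there are five cases, in the notation of \eqref{UBC}.
\begin{enumerate}
\item $F_1|_L\ne0$. The special points are among its seven zeros.
\item $U=B=0\ne C$. They are among the seven zeros of $C$.
\item $U\ne0$ and $B^2-4UC$ is a nonzero square. There are at most six of them.
\item $U=B=C=0$. This costs $23$, so $F$ is general subject to these conditions, with $\Fb=L^3U_4$. The leading cubic form in $y,t$ is then irreducible, and $L$ is not live.
\item $U\ne0$ and $B^2=4UC$. The quadratic is $u_2(u_1y+bt)^2$, with $u_1$ and $b$ coprime.
\end{enumerate}

In case 5, put $i=\deg u_1$. The septic $u_2(u_1y+b)^2$ is a reduction of $F$, so it is bad, and $i\le1$. The cost is at least $21-i$, and $\Fb$ has at most $12-i$ parameters. So at most two further conditions are allowed, and $\Fb$ is $L^2U_5$ or $L^2M^2U_3$. A wild point would impose at least three further conditions on the terms in $(y,t)^3$, so there is none. Likewise the surface obtained by $y\mapsto ty$ is normal along $u_1y+b=0$, and has at most $14$ singular points there. The line $M$, if present, contributes nothing, as $F_1$ vanishes at $L\cap M$. So the exponent is at most $2$, and we may exclude case 5.

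In the remaining cases a line contributes at most $1$. If it does, then its special points are simple zeros, so it contains no wild point. It follows that $R\le3$, with equality only in the main family.

\subsection{Conclusion}

Suppose that $R+\sum k_P\ge3$ and that there is a wild point. We show that the cost exceeds the budget.

\medskip
{\it One wild point $P$.} If $k_P\ge3$, then $c\ge25$ and the budget is at most $24$.

If $k_P=2$, then $P$ is a higher point and $R\ge1$. So $\Fb$ is seven concurrent lines, or has a double conic, or has a multiple line missing $P$. In each case it has at most $9$ parameters. It has at most $7$ if $P$ is a quadruple point with nonreduced tangent cone, and at most $4$ if $P$ can move. The budgets are $20$, $18$ and $15$, and the costs are at least $21$, $19$ and $18$.

If $k_P=1$, then $R\ge2$. This forces $\Fb=Q^2L^3$ or $L^2M^2N^3$, with $P$ a double point. Then $c\ge20$ and the budget is at most $18$.

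\medskip
{\it Several wild points, where one point $P$ is double or has $k_P\ge2$.} Choose $P$ double if possible. It has at least $19$ test monomials of degree at most $6$, and $21$ if it is double. Another wild point $P'$ has four test monomials that are divisible by $t^2$ and have degree at most $2$ in $x,y$. It has twelve if it is double. Multiply these by the fifth power of a linear form vanishing at $P$ and not at $P'$. The products lie in $\m_P^7$, so the conditions at the two points add.

If both points are double, then $c\ge31$. Otherwise $c\ge23$ against a budget of at most $22$; or, if a higher point can move, $c\ge21$ against at most $19$.

\medskip
{\it Several wild points, all higher with $k_P=1$.} Forms of degree $7$ have independent $3$-jets at two points, so two wild points impose $20$ conditions. A third imposes four more, as one sees by multiplying by the cubes of two linear forms. Then $c\ge24$, or $c\ge21$ if points can move, which is too large.

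If there are just two wild points, then $R\ge1$. So there is a multiple line missing both, or $\Fb=Q^2L^3$. Then $\Fb$ has at most $8$ parameters, and at most $4$ if a point can move. The budgets are $19$ and $15$, and the costs are at least $20$ and $18$.

\medskip
Hence $V$ occurs in \eqref{sum}, and Theorem~\ref{main}(ii) is proved.

\section{Proof of Theorem~\ref{main}(i)}\label{sec:rat}

Let $d=4$ or $5$. We verify condition (c) of Lemma~\ref{lem:equiv}. A quantity is called {\it rational} if it is given by one rational function of $q$ for large $p$.

\subsection{Passing to semistable reductions}

A norm $\xi$ on $K^3$ is given by a basis and real weights $w=(w_1,w_2,w_3)$. For $F=\sum a_IX^I$, put $v_\xi(F)=\min(v(a_I)+I\cdot w)$. In this section $\Fb$ denotes the initial form, made from the terms attaining the minimum.

For $\Delta(F)\ne0$, the function $v_\xi(F)-\frac d3\sum w_i$ on the building of $\PGL_3(K)$ is concave and piecewise linear, and tends to $-\infty$. Since $3\nmid d$, it is not constant on any open set of an apartment. So it attains its maximum on a finite tree. By the Hilbert--Mumford criterion and Kempf's theorem \cite{Ke}, $\xi$ lies on this tree exactly when the curve $\Fb$ is semistable. The edges at $\xi$ correspond to the rational directions in which $\Fb$ has Hilbert--Mumford weight zero.

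Normalise the norms on the tree by $v_\xi(F)=0$. Put $e_\xi(F)=1-\frac12{\rm valency}(\xi)$ for these norms, and $e_\xi(F)=0$ for all others. Then $\sum_\xi e_\xi(F)=1$. Only finitely many $\GL_3(K)$-classes of $\xi$ occur, all with rational weights. Unfolding the sum over each class gives
\begin{equation}\label{unfold}
1-\rho_d(K)=\sum_{\xi\bmod\GL_3(K)}\frac{\vol\GL_3(\O)}{\vol{\rm Stab}(\xi)}\int_{F\text{ insoluble}}e_\xi(F)\,{\rm m}(F)\,dF,\qquad {\rm m}(F)=\sum_\Lambda\vol(\Lambda)^\omega .
\end{equation}
Here $\omega=d(N(d)+1)/3$, and $\Lambda$ runs over the lattices on which $F$ is integral. The ratio of volumes is a polynomial in $q$.

The form $F(t^{w_1}X,t^{w_2}Y,t^{w_3}Z)$ is integral over a tame extension of $K$, whose inertia group acts on $\P^2$ through the weights. Points of $\P^2(K)$ reduce to rational fixed points of this action. Those reducing to a given fixed point form a {\it disc}
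\[
y\in t^\alpha\O,\qquad z\in t^\beta\O,\qquad 0<\alpha,\beta\le1.
\]
Let $\phi$ be the valuation of the rescaled form on these discs. If a rational fixed point is a smooth point of $\Fb$, then $F$ is soluble.

\begin{prop}\label{prop:classes}
For each $\xi$, the insoluble forms with $e_\xi(F)\ne0$ fall into classes of rational measure, indexed independently of $q$. On each class, $e_\xi(F)$ and the areas of the sets $\{\phi\ge k\}$ in the discs are constant and rational. Only finitely many classes have $\phi$ below a given bound.
\end{prop}

We prove this in the next two subsections.

\subsection{The local problems}\label{sec:local}

A semistable quartic or quintic has no double line. It has multiplicity at most $2$ if $d=4$, and at most $3$ if $d=5$. No tangent cone is a cube. If it is not reduced, it is $Q^2$ or $Q^2L$ with $Q$ a smooth conic.

Suppose that $\Fb$ is reduced. Its total Tjurina number is less than $4(d-1)$, so forms of degree $d$ deform its singularities versally and independently \cite{ST}. Apply this equivariantly. Given $\Fb$, the equations on the various discs become the following normal forms, after multiplication by units and area-preserving changes of coordinates. The constant $a\in\F_q^\times$ is determined by $\Fb$. The other coefficients are independent, and uniform among elements of positive valuation in the appropriate space $t^\gamma K$. (A random translation restores any coefficient normally removed by translating.) In each case we check that every possible list of areas of the sets $\{\phi\ge k\}$, for an insoluble equation, has rational probability.

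\medskip
{\bf(N)} $yz+c$, with $\alpha\ne\beta$. This is insoluble exactly when $v(c)<\alpha+\beta$, and then $\phi=v(c)$.

\medskip
{\bf(A)} $y^2-az^k-\sum_{i<k}c_iz^i$. After rescaling, this is a case of the following problem on $\O^2$:
\[
Y^2=g(Z)=at^nZ^k+\sum_{i<k}c_iZ^i,\qquad c_i\text{ uniform in }t^{n_i}\O,\qquad-1\le n_0\le\dots\le n_{k-1}\le n.
\]
If it is insoluble, then $v(Y^2-g)=\min(2v(Y),v(g(Z)))$.

Let $j$ be the least valuation of a coefficient, and $\bar g$ the reduction of $t^{-j}g$. If $j<n$, then $\bar g$ is uniform among nonzero polynomials of bounded degree. If $j=n$, it is uniform with leading term $aZ^k$. For even $j$, insolubility requires that $\bar g$ is a nonsquare constant times a square, by Weil's bound. For odd $j$, it requires that $\bar g$ has no simple rational root. In both cases, the number of $\bar g$ with given multiplicities of rational roots is a polynomial in $q$.

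The Weierstrass factors of $g$ at these roots are independent and uniform. A root of multiplicity $m$ gives a new problem of the same kind, with $(k,n)$ replaced by $(m,j+m)$. By induction, each tree of discs, labelled by the valuations $j$, has rational probability. This probability involves $a$ only if $k$ and $n$ are both even, and then only through its square class. In the original coordinates, this happens when $k$ is even and $k\beta/2\equiv\alpha\pmod1$. We then call the class of $a$ {\it relevant}.

\medskip
{\bf(D)} $zy^2+Ay+az^k+\sum_{i<k}c_iz^i$, with $k\ge3$. Put $n=2\alpha+\beta$, and let $j\le n$ be the minimum of $\phi$. If $j=n$, the reduction has exactly one irreducible factor whose leading coefficient in $Y$ is divisible by $Z$; so the equation is soluble. It is also soluble if $j<n$ and $Ay$ attains the minimum.

Otherwise the reduction is a polynomial $\bar g(Z)$, which has degree at most $1$ unless $j=n-1$. At a nonzero multiple root, completing the square gives a problem (A) with odd $j$. At a multiple root $Z=0$, replace $Z$ by $tZ$. Then the part of valuation $n$ is $\bar AY+\bar c_0$, and $zy^2$ has valuation $n+1$. So we have insolubility there exactly when $\bar A=0\ne\bar c_0$. Given $A$ and $\bar g$, these problems are independent. The probabilities are rational and do not involve $a$. They involve $k$ only if $k\beta<n$.

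\medskip
{\bf(T)} $y^3+az^3+c_3yz+c_1y+c_2z+c_0$, with $\alpha\ne\beta$. Insolubility on the axes says that $y^3+c_1y+c_0$ and $az^3+c_2z+c_0$ have no roots in $t^\alpha K$ and $t^\beta K$ respectively. The terms other than $c_3yz$ then sum to an element of valuation $\min(3v(y),3v(z),v(c_0))$. If $c_3yz$ has valuation at most this at some point, then one of the two cubics obtained by fixing $y$ or $z$ generically, with the same valuation, has a root. So the remaining condition is an inequality for $v(c_3)$.

Given $v(c_0)$, the conditions on $c_1,c_2$ are also inequalities, except that at most one of the two cubics must have irreducible reduction. There are $(q^2-1)/3$ irreducible monic cubics of trace zero. So the probabilities are rational and do not involve $a$.

\medskip
{\bf(S)} An irreducible binary cubic plus random terms of lower degree, with $\alpha=\beta$. If $\min\phi<3\alpha$, the reduction has degree at most $1$, which decides the problem. Otherwise insolubility requires that the reduction is one of $q^3$ norm forms. Of these, $q^2$ are stars in the sense of \cite{BCF} and return us to (S) with $\alpha=1$. The rest have no rational point. Again the probabilities are rational.

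\subsection{Counting the reductions}

To prove Proposition~\ref{prop:classes}, we must count the semistable $\Fb$ with no smooth rational fixed point, given the valency, the local types and the relevant square classes. We must also treat the nonreduced curves. We write $x,y,z$ for the homogeneous coordinates, and $e$ for the order of inertia acting on $\P^2$.

\subsubsection*{All weights congruent modulo $\Z$}

Here $\Fb$ is bad. If $d=5$, it is five distinct nonconcurrent lines, in orbits of sizes $5$ or $2+3$. Its only possible rational points are a nonsplit node and a point of type (S). The counts are polynomial.

If $d=4$ and $\Fb$ is reduced, it is a constant times a product of two conjugate conics. This factorisation is unique, except that two conjugate pairs of lines give two. A rational base point of multiplicity $m$ of the pencil has type (A), with $k=2m$ and nonsquare class. The valency is the number of such points with $m\ge2$. The base scheme is a divisor of degree $4$ on any smooth rational member. Its factorisation type determines the numbers of singular members over $\F_q$ and $\F_{q^2}$. Counting pairs of a smooth conic and a divisor therefore gives rational counts.

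If $\Fb=uQ^2$, write $F=\tilde u\tilde Q^2+t^hH$. Here $H$ is primitive and lies in a fixed complement to the multiples of $Q$, which we identify with binary octics. The term $t^hH$ is uniformly distributed. Near each rational point of $Q$ the equation is $y^2=g(z)$, where $t^{-h}g$ reduces to $-H/u$ times the square of a unit. The Weierstrass factors at the rational roots of the octic have total degree at most $8$, so they are independent and uniform. We conclude exactly as in (A). The valency is $q+1$.

\subsubsection*{Exactly two weights congruent}

The fixed locus is the line $z=0$ together with $[0:0:1]$. We may assume that $z\nmid\Fb$ and that there is no term in $z^{d-1}$. With $\varphi_i$ a binary form of degree $i$ in $x,y$, the possibilities are
\[
\varphi_d+z^e\varphi_{d-e}\quad\text{with }(d,e)=(4,4),(5,2),(5,3),(5,5),\qquad\text{and}\qquad\varphi_4+z^2\varphi_2+cz^4\quad\text{with }e=2 .
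\]
The form $\varphi_d$ has no simple rational root. Semistability and valency depend only on which of the forms vanish and on their multiplicities at rational points. The number of tuples of forms with given multiplicities is a polynomial in $q$.

In the first four cases, the singularities on $z=0$ have the shapes
\[
z^2+x^m,\qquad x^2+z^e,\qquad x(x+z^e),\qquad x(z^2+x^{m-1}),\qquad x^3+z^3.
\]
The only relevant classes are the squares coming from $x(x+z^e)$. The data at $[0:0:1]$ are determined by the rational roots of $\varphi_{d-e}$. So the multiplicities determine everything.

The same holds in the last case, unless $\varphi_4$ and $\varphi_2$ have a common rational root. Then, up to scaling and a change of coordinates,
\[
\Fb=x^2(y^2+ax^2)+xz^2(by+b'x)+cz^4,
\]
where $-a$ is zero or a nonsquare. Suppose that $b^2\ne4c$. The root $x=0$ has type (A) with $k=4$ and class $b^2-4c$. So does $y=0$ if $a=b'=0$. If $c=0$, then $[0:0:1]$ is a split node. No other class is relevant. Suppose instead that $b^2=4c\ne0$. At $x=0$ we get $k=6$ with irrelevant class if $b'\ne0$, and $k=8$ with nonsquare class if $b'=0\ne a$. If $a=b'=0$, then $\Fb=Q^2$ has valency $2$. All these counts are polynomial. Any other $Q^2$ has no rational fixed point, and presents no local problem.

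\subsubsection*{No two weights congruent}

The fixed points are the three coordinate points, and no monomial such as $x^{d-1}y$ occurs. The set of monomials of $\Fb$ determines semistability and valency. The nonreduced curves are $(xy+az^2)^2z^{d-4}$, up to scaling and order, and have valency $2$.

Consider a singular point, say $[1:0:0]$. The tangent cones $yz$, $y^2+az^2$, $z(y^2+az^2)$ and $y^3+az^3$ give (N), (A), (D) and (T), with no relevant class. Up to symmetry there are three other cases.
\begin{itemize}
\item $d=5$, tangent cone $y^2$. The monomials $x^2z^3$, $x^2yz^2$, $z^5$, $xyz^3$ give $k=3,4,5,6$. The first one present determines $k$, and for even $k$ the class is a square.
\item $d=5$, tangent cone $y^2z$. The type is (D) with $k=5$, unless both $xyz^3$ and $z^5$ occur. In that case $k\ge5$ and $\alpha\equiv2\beta$, so $k\beta\ge2\alpha+\beta$ and $k$ does not matter.
\item $d=4$, tangent cone $y^2$. Up to scaling, the leading terms are $x^2y^2+bxyz^2+cz^4$. If $\alpha\not\equiv2\beta$, then $b=0$, $k=4$, and the class is irrelevant. If $\alpha\equiv2\beta$, the only other monomial that can occur is $y^4$, when $e=4$. For $b^2\ne4c$, each tacnode has class $b^2-4c$, and the count is polynomial. For $b^2=4c$, a reduced curve has $k=8$ with irrelevant class.
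\end{itemize}
This proves Proposition~\ref{prop:classes}.

\subsection{Conclusion}

It remains to show that ${\rm m}(F)$ is constant and rational on each class. Put $\nu(\mathbf x)=\min(v(x_i)-w_i)$. Then $v(F(\mathbf x))=d\,\nu(\mathbf x)+\phi(\mathbf x)$. The lattices on which $\nu\ge0$ contribute a fixed rational function to ${\rm m}(F)$.

Call a coset of a lattice inside a disc an {\it ellipse}. Suppose that $F$ is integral on $\Lambda$, and that $\nu$ has minimum $-k/d<0$ on $\Lambda$. The vectors attaining the minimum reduce to a linear space of fixed points on $\Fb$. This is a single point, since $F$ is insoluble and $\Fb$ has no double line. So these vectors define an ellipse $E\subset\{\phi\ge k\}$. Conversely, each such $E$ gives one lattice $\Lambda$, and $\vol\Lambda$ is $\area(E)$ times a fixed power of $q$. We must therefore evaluate $\sum\area(E)^\omega$ over the ellipses in $\{\phi\ge k\}$. The sum over the ellipses in one ellipse $E_0$ is $\area(E_0)^\omega$ times a universal rational function.

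Let $d=5$. The reduction of $F$ on any lattice is a bad quintic, and so a union of lines. By induction on $k$, the set $\{\phi\ge k\}$ is a union of a bounded number of ellipses. For large $q$, any ellipse in this union lies in one of them. Inclusion--exclusion gives a Laurent polynomial $A$, with bounded exponents and bounded integer coefficients, such that the area is $A(q)$ and our sum is $A(q^\omega)$ times the universal function. For large $q$, the area determines $A$.

Let $d=4$. We need only consider type (A). In linear coordinates, $F$ is a unit times $(y-\theta(z))^2-g(z)$. So $\{\phi\ge k\}$ is a disjoint union of a bounded number of boxes
\[
v(y-\theta(z))\ge k/2,\qquad v(z-z_0)\ge h.
\]
For large $q$, the area again determines the list of exponents $h$. If $g$ has Weierstrass degree at most $4$ and $\Fb$ is reduced, then $k\le4h$, and each box is an ellipse. In all other cases $\theta''(0)$ is a unit, as the list above shows. An ellipse in the box then projects to a $z$-disc of exponent $h'$ with $4h'\ge k$. Cutting the box at the least such $h'\ge h$ gives $q^{h'-h}$ disjoint ellipses, which contain all the others. So the sum is rational in this case too.

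Thus every class contributes a rational function to \eqref{unfold}. If $F$ is insoluble and $\phi$ takes a large value, then by Hensel's lemma the semistable form has a discriminant of large valuation. So does every integral model of $F$. Hence, given $M$, all but finitely many classes come from integral forms with $v(\Delta)>M$. The weights $e_\xi(F)$ of each such form sum to $1$, and their negative part is bounded by the number of edges of its tree.

To control the discarded terms, it is simplest to truncate by an invariant of $F$. Let $\Phi(F)$ be the maximum of $\phi$ at $\xi$. Moving $\xi$ a distance $h$ along the tree changes $\Phi$ by $O(h)$. The tree has diameter $O(\Phi+1)$, because $F$ is integral on the unit ball of every norm on it. Moreover it has $O((\Phi+1)q^{O(1)})$ edges outside its branches along a double conic, while a branch of length $h$ along a double conic has $O(q^{h+1})$ edges and requires the octic $H$ to have valuation at least $4h-O(1)$ at some vertex. The probability of this decreases at least as fast as $q^{-4h}$. So the terms with $\Phi>B$ contribute $O(q^{-B'})$ to \eqref{unfold}, where $B'\to\infty$ with $B$. This gives condition (c) of Lemma~\ref{lem:equiv}, and completes the proof of Theorem~\ref{main}.

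\end{document}
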